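\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fr}{\mathfrak r}
\newcommand{\sB}{\mathsf B}
\newcommand{\sR}{\mathsf R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bh}{\mathbf h}
\newcommand{\bU}{\mathbf U}
\newcommand{\bH}{\mathbf H}
\DeclareMathOperator{\diag}{diag}
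\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Prandtl layers for steady non-Alfv\'enic MHD]{Validity of Prandtl layer expansions for steady magnetohydrodynamics over a plate of arbitrary length with non-Alfv\'enic outer flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the Prandtl expansion, to all orders, for the 2D steady incompressible MHD equations over a perfectly conducting plate. The only structural assumption is that the moduli of the tangential velocity and of the tangential magnetic field stay apart, in the outer flow and in the layer. The plate has arbitrary length and may move or be at rest, the outer flow may be nonshear, and nothing is assumed small. When the velocity dominates, the inflow data can be prescribed. An example shows that the structural assumption cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}
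\subsection{Formulation of the problem}
Fix $L,\nu,\kappa>0$ and $u_b\in\R$. In $\Omega=(0,L)\times\R_+$, with coordinates $(x,Y)$, we study the velocity $\bU=(U,V)$ and the magnetic field $\bH=(H,G)$ governed by
\begin{equation}\label{mhd}
\begin{cases}
\bU\cdot\nabla\bU-\bH\cdot\nabla\bH+\nabla P=\nu\eps\Delta\bU,\\
\bU\cdot\nabla\bH-\bH\cdot\nabla\bU=\kappa\eps\Delta\bH,\qquad \nabla\cdot\bU=\nabla\cdot\bH=0,\\
(U,V,\p_YH,G)|_{Y=0}=(u_b,0,0,0).
\end{cases}
\end{equation}
We write $\delta=\sqrt\eps$ and $y=Y/\delta$, and a bar denotes the trace on the wall.

The \emph{outer flow} $\bu_e=(u_e,v_e)$, $\bh_e=(h_e,g_e)$, $p_e$ is a given solution of the equations with $\eps=0$ such that
\begin{equation}\label{outer}
\bar v_e=\bar g_e=0,\qquad \bu_e,\bh_e\in L^\infty(\Omega),\qquad \nabla\bu_e,\nabla\bh_e\in H^\infty(\Omega)=\textstyle\bigcap_kH^k(\Omega).
\end{equation}
Let $\cS$ be the space of smooth functions on $[0,L]\times[0,\infty)$ all of whose derivatives decrease rapidly in $y$. A \emph{boundary layer} is a pair $(u^0,h^0)=(\bar u_e+u_p,\bar h_e+h_p)$ with $u_p,h_p\in\cS$ and
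\begin{equation}\label{prandtl}
\begin{cases}
(u^0\p_x+v^0\p_y)u^0-(h^0\p_x+g^0\p_y)h^0+\bar p_e'=\nu u^0_{yy},\\
(u^0\p_x+v^0\p_y)h^0-(h^0\p_x+g^0\p_y)u^0=\kappa h^0_{yy},\\
(v^0,g^0)=-\int_0^y\p_x(u^0,h^0),\qquad (u^0,h^0_y)|_{y=0}=(u_b,0).
\end{cases}
\end{equation}

We work with stream functions. Put $\nabla^\perp=(\p_Y,-\p_x)$, $\{f,f'\}=\nabla^\perp f\cdot\nabla f'$, $\bU=\nabla^\perp\Phi$, $\bH=\nabla^\perp\Psi$ and $W=(\Phi,\Psi)$. Then \eqref{mhd} is equivalent to
\begin{equation}\label{stream}
\cN(W):=\begin{pmatrix}\{\Phi,\Delta\Phi\}-\{\Psi,\Delta\Psi\}-\nu\eps\Delta^2\Phi\\ \{\Phi,\Psi\}-\kappa\eps\Delta\Psi\end{pmatrix}=0,\qquad \bar W=0,\quad \overline{\Phi_Y}=u_b .
\end{equation}
Indeed, the induction equation says that $\cN_2$ is constant, and $\cN_2=-\kappa\eps\p_YH$ on the wall. The outer stream functions, normalized by $\bar W_e=0$, are denoted by $W_e=(\Phi_e,\Psi_e)$.

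\subsection{Review of known works}
For the steady Navier--Stokes equations over a moving plate, the expansion was justified for small $L$ by Guo and Nguyen \cite{GN} for shear flows and by Iyer \cite{Iy} for flows close to shear. For a plate at rest, Guo and Iyer \cite{GI} treated small $L$. Gao and Zhang treated shear flows with any $L$ and a monotone class of layers \cite{GZ1}, and general nonshear flows with small $L$ \cite{GZ2}. Iyer and Masmoudi \cite{IM} proved a global result near the Blasius flow.

For MHD, the unsteady theory of Liu, Xie and Yang \cite{LXY} rests on a nonvanishing tangential magnetic field. Problem \eqref{mhd} with shear outer flows was studied by Ding, Lin and Xie \cite{DLX}, and to any order in a rectangle by Bian and Si \cite{BS}. The closest work to ours is that of Ding, Ji and Lin \cite{DJL} on nonshear flows. They require
\begin{equation}\label{old}
\begin{gathered}
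u_b>0,\qquad L\ll1,\qquad 0<c_0\le h_e\ll u_e,\qquad 0<c_0\le h^0\ll u^0,\\
\|v_e/Y\|_{L^\infty}+\|\langle Y\rangle\p_Y(u_e,h_e)\|_{L^\infty}+\|\langle y\rangle^{l+1}\p_y(u_p,h_p)\|_{L^\infty}\ll1.
\end{gathered}
\end{equation}
The same authors obtained a global result for a uniform outer flow \cite{DJL2}. Liu, Yang and Zhang \cite{LYZ} proved the stability of forced, $x$-periodic shear layers on a plate at rest when the magnetic field dominates. Recently Gao, Lin and Zhao \cite{GLZ} used a non-Alfv\'enic condition, like the one below, for small perturbations of a rigid rotation in a disk.

\subsection{Main results}
We replace all of \eqref{old} by the \emph{non-Alfv\'enic condition}
\begin{equation}\label{NA}
\inf|u_e^2-h_e^2|>0,\qquad \inf|(u^0)^2-(h^0)^2|>0 .
\end{equation}

\begin{theorem}\label{main}
Let $L,\nu,\kappa>0$ and $u_b\in\R$ be arbitrary, and let an outer flow and a boundary layer satisfy \eqref{NA}. Put $W_e^0=W_e$ and $W_p^0=-\int_y^\infty(u_p,h_p)$. There are profiles $W_e^k\in H^\infty(\Omega)$, $W_p^k\in\cS$ $(k\ge1)$ and, for all small $\eps$, solutions $W^\eps\in C^\infty(\overline\Omega)$ of \eqref{stream} such that, for all $N\ge0$ and $j\ge1$,
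\begin{equation}\label{expansion}
\Big\|\nabla^j\Big(W^\eps-\sum_{k=0}^N\big[\delta^kW_e^k(x,Y)+\delta^{k+1}W_p^k(x,Y/\delta)\big]\Big)\Big\|_{L^2\cap L^\infty}\le C_{N,j}\,\delta^{N+2-j}.
\end{equation}
\end{theorem}

The case $N=0$, $j=1$ gives the inviscid limit.
\begin{corollary}
These solutions satisfy
\[\|(U-u_e-u_p,H-h_e-h_p)\|_{L^\infty}+\|(V-v_e,G-g_e)\|_{L^\infty}\le C\sqrt\eps.\]
\end{corollary}

In Theorem \ref{main} the values on the artificial sides $x=0,L$ are produced by the construction, and no uniqueness is claimed. When the velocity dominates we can prescribe side values. Let $W^a$ be the approximate solution of Proposition \ref{approx}, with fields $\bU^a,\bH^a$.

\begin{theorem}\label{side}
Assume in addition that $u_e>|h_e|$ and that $v_e\to0$ uniformly as $Y\to\infty$. For small $\eps$ the following hold.

{\rm(a)} For arbitrary $L$, problem \eqref{stream} has a solution with $(\bU,H)=(\bU^a,H^a)$ on $x=0$.

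{\rm(b)} There is $L_0>0$, independent of $\eps$, such that on $(0,L')\times\R_+$ with $L'\le L_0$ one can also prescribe $(\bU,G)=(\bU^a,G^a)$ on $x=L'$. This solution is unique in the ball $\|W-W^a\|_{H^2}\le c\eps$.

In both cases $\|W-W^a\|_{H^2\cap W^{1,\infty}}\le C_N\eps^N$ for every $N$.
\end{theorem}

It is natural to ask whether every outer flow that has a boundary layer is a limit of solutions of \eqref{mhd}. This is false.

\begin{theorem}\label{counter}
Let $u_b=1$. There is an outer flow with $\bu_e=\bh_e$ and $u_e>0$, equal to $(1,0)$ outside a compact subset of $\Omega$, which is not the limit in $C^3_{\rm loc}(\Omega)$ of any sequence of smooth solutions of \eqref{mhd} with $\eps\to0$. It has the boundary layer $u_p=h_p=0$.
\end{theorem}

\begin{remark}\rm
For smooth data, the profiles of \cite{DJL} satisfy the hypotheses of Theorems \ref{main} and \ref{side}. With first-order correctors, the $L^\infty$ error of the fields is $O(\eps)$ here and $O(\eps^{(1+\gamma)/2})$, $\gamma<1/4$, there. Our side conditions differ from those of \cite{DJL}: we impose no stress condition, and we prescribe one magnetic component on each side, since $\Psi$ solves a second-order equation. If $\bh_e=0$ and $h^0=0$, the linear problems below decouple and one may take $\bH=0$. To our knowledge, the result for arbitrary $L$ is new even in that case.
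\end{remark}

\begin{remark}\rm
Theorem \ref{main} includes the no-slip case $u_b=0$ when the magnetic field dominates. Appendix \ref{apB} shows that such layers exist with arbitrary amplitude. We do not treat layers in which $|u^0|=|h^0|$ somewhere. In particular, a plate at rest under a velocity-dominated outer flow is not covered.
\end{remark}

\subsection{Main ideas and sketch of the proof}
(i) We construct a right inverse of the linearized operator, bounded uniformly in $\eps$, from an estimate for its adjoint on compactly supported functions. This is the duality method of \cite{Ho}.

(ii) After a change of unknowns the adjoint has the form $T^*\sR+\sB$ up to lower-order terms. Here $T$ differentiates along the outer streamlines, $\sB$ is positive, and $\sR$ is symmetric but possibly indefinite. The change of unknowns extends the quotient by the background velocity used in \cite{GN,GI,GZ1} and the magnetic good unknowns of \cite{LXY,LYZ}. The field $T$ also appears in \cite{GZ2}.

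(iii) A convex weight in $x$, as in backward uniqueness for parabolic equations \cite{LM}, gives an estimate on any interval and for any signature of $\sR$. We use it both for the linearized layer equations and for the full problem.

(iv) For the full problem the weight leaves an error, the $L^2$ norm of a stream function, which does not see the layer. We remove it by testing with solutions of the linearized ideal equations, cut off near the wall as in Kato \cite{Ka}.

Section \ref{sec2} constructs $W^a$, and Section \ref{sec3} proves Theorems \ref{main} and \ref{side}. Theorem \ref{counter} is proved in Appendix \ref{apA}.

\smallskip\noindent\textbf{Notation.}
The $L^2$ norm is $\|\cdot\|$, and $\R^2_+=\R\times\R_+$. We fix a smooth $\chi:\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. We write $w=(\phi,\psi)$, and for $Z=(u,h)$ we set
\[m=u^2-h^2,\qquad A=A(Z)=\begin{pmatrix}u&-h\\-h&u\end{pmatrix},\qquad D=\diag(\nu,\kappa).\]
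Extensions in $x$ are made with Seeley's operator \cite{Se}, which acts only in $x$ and preserves bounds on derivatives.

\section{The approximate solutions}\label{sec2}
\subsection{Zero-order profiles}
By reflection in $x$ we may assume $u_b\ge0$. The bracket $\{\Phi_e,\Psi_e\}$ is constant and vanishes on the wall. Since $b=u_e+h_e$ stays away from zero, we can define $\sigma=(v_e+g_e)/b$ and $T=\p_x+\sigma\p_Y$. With $Z_e=(u_e,h_e)$,
\begin{equation}\label{geom}
TW_e=0,\quad \bu_e\cdot\nabla=u_eT,\quad \bh_e\cdot\nabla=h_eT,\quad TZ_e=-\sigma_YZ_e,\quad\bar\sigma=0.
\end{equation}
Extend $\sigma$ to $\R^2_+$ with bounded support in $x$, and extend $W_e$ by $TW_e=0$. Then \eqref{geom} and the first inequality in \eqref{NA} hold on $\R^2_+$, and all derivatives of $W_e$ of positive order are bounded. The ideal momentum equation may fail outside $\Omega$, but the linear theory will not use it. Let $\cG_tw=w\circ\exp(tT)$.

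\subsection{The ideal MHD correctors}
Let $\cL_e$ be the linearization at $W_e$ of $\cN$ with $\eps=0$.

\begin{lemma}\label{ideal}
Let $J$ be a bounded interval and let $f\in H^\infty(\R^2_+)^2$ with $\bar f_2=0$. There is $w\in H^\infty(\R^2_+)^2$ with
\[\bar w=0,\qquad \cL_ew=f\ \text{ in }J\times\R_+,\qquad \|w\|_{H^4}\le C\|f\|_{H^4}.\]
If $t,\tau>0$, $f_2=0$, and $f_1=0$ for $x<2t$, one can also arrange that $\|w\|_{H^4(x<t)}\le\tau\|f\|$, with $C$ depending on $t$ and $\tau$.
\end{lemma}
\begin{proof}
Put $(a_1,a_2)=Z_e/b$, so that $Ta_i=0$. Use the unknowns $q=a_1\phi-a_2\psi$ and $r=a_1\psi-a_2\phi$; this change is invertible by \eqref{NA}. Let $\Lambda_i$ denote first-order operators with smooth bounded coefficients. The equations become
\[Tr=f_2/b,\qquad T\big(\Delta q-\Lambda_1(q,r)\big)=f_1/b+\Lambda_2(q,r).\]
Take $J\Subset J'=(x_0,x_1)$ and $\theta\in C_c^\infty(J')$ with $\theta=1$ on $J$. Let $\mathcal I$ be integration along $T$ from $x=x_0$, and set $r=\mathcal I(\theta f_2/b)$. Then $\bar r=0$, and it remains to solve
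\begin{equation}\label{qeq}
\Delta q=\theta(\Lambda_3q+\mathcal I\theta\Lambda_4q)+f_3,\qquad \bar q=0,
\end{equation}
where $f_3$ is known.

Let $\varphi=\lambda(x-x_0+1)^2/2$, and let $\|f\|_\varphi=\|e^{-\varphi}f\|$ on $J'\times\R_+$. Let $\mathsf M=(-\p_Y^2)^{1/2}$ with the Dirichlet condition. For $v$ compactly supported in $x\in J'$ and $\tilde v=e^\varphi v$,
\[\|e^\varphi(\p_x+\mathsf M)v\|^2=\|\tilde v_x\|^2+\|(\mathsf M-\varphi')\tilde v\|^2+\lambda\|\tilde v\|^2.\]
By duality, $\p_x-\mathsf M$ has a right inverse of norm at most $\lambda^{-1/2}$ for $\|\cdot\|_\varphi$. Since $\varphi'\ge\lambda$, the function $q=\int_{x_0}^xe^{-(x-x')\mathsf M}p(x')\,dx'$ satisfies $(\p_x+\mathsf M)q=p$ and $\|(\lambda+\mathsf M)q\|_\varphi\le\|p\|_\varphi$. Thus $\Delta=(\p_x-\mathsf M)(\p_x+\mathsf M)$ has a right inverse with
\[\|q\|_\varphi+\|\nabla q\|_\varphi\le C\lambda^{-1/2}\|\Delta q\|_\varphi .\]
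The operator $\mathcal I$ is bounded for $\|\cdot\|_\varphi$ uniformly in $\lambda$. So for large $\lambda$ a Neumann series solves \eqref{qeq}. Elliptic regularity, local in $x$, gains one derivative at each use of \eqref{qeq}. Multiplying by $\theta$ gives $w$.

In the last assertion $r=0$, and $f_3=0$ for $x<2t$. Hence
\[\|q\|_{H^1(x<3t/2)}\le Ce^{\varphi(3t/2)-\varphi(2t)}\|f\|,\]
and the factor tends to zero as $\lambda\to\infty$. Since $\mathcal I$ integrates from the left, the regularity argument can be run in $\{x<3t/2\}$, with constants independent of $\lambda$.
\end{proof}

\subsection{A Carleman inequality}
Let $\cV\subset\cH$ be Hilbert spaces of $\R^2$-valued functions on $\R^2_+$, with $\|\cdot\|_\cH\le\|\cdot\|_\cV$. Let $\fb$ be the inner product of $\cV$ and $\sB:\cV\to\cV'$ its Riesz map. Let $\fr$ be a bounded symmetric form on $\cH$, and put $\langle\sR\omega,w\rangle=\fr(w,\omega)$. Here $T$ is either the field above or $\p_x$, with flow $\cG_t$ and formal adjoint $T^*$.

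These objects may vary in a family, each member of which has a number $\eta\ge0$ attached to it. The letters $a,k$ denote smooth functions of $x$ that are constant near $\pm\infty$. We assume, with constants uniform in the family:
\begin{itemize}
\item[(H1)] $|\fr(Tw,w)|\le C_0\|w\|_\cH^2$ for smooth $w$, and $\|\cG_t\|_{\cV\to\cV}\le e^{C_0|t|}$;
\item[(H2)] $\|a\|_{\cV\to\cV}\le\sup|a|+C_a\eta$ and $\|a\sB-\sB a\|_{\cV\to\cV'}\le C_a\eta$;
\item[(H3)] if $k\ge1$ and $\eta$ is small depending on $k$, then
\[\|w\|_\cH\le C_0\big(\|k^{-1}w\|_\cV+\|k\sR w\|_{\cV'}\big)\qquad(w\in\cV).\]
\end{itemize}

\begin{lemma}\label{carleman}
For every bounded interval $I$ there are $k$, $C$ and $\eta_0>0$ with the following property. Suppose that $\eta\le\eta_0$, $\omega\in\cV\cap H^\infty$, $\xi=\sR\omega\in C_c^\infty(I\times[0,\infty))$, and
\[\|T^*\xi+k^2\xi+\sB\omega\|_{\cV'}\le C_0\|\omega\|_\cH+E.\]
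Then $\|\omega\|_\cV\le CE$.
\end{lemma}
\begin{proof}
Take $k=\lambda e^{\lambda(x-\inf I)}$ on $I$, with $k\ge\lambda/2$ everywhere. Put
\[d=\|T^*\xi\|_{\cV'},\qquad s=\|\sB\omega+k^2\xi\|_{\cV'},\qquad n=\|k\xi\|_{\cV'}.\]
The bound on $\cG_t$ passes to its adjoint. Differentiating at $t=0$ gives $|(T^*(k\xi),k\xi)_{\cV'}|\le C_0n^2$. Since $kT^*\xi=T^*(k\xi)+\lambda k\xi$, (H2) yields
\[(T^*\xi,k^2\xi)_{\cV'}\ge(\lambda-C_0)n^2-C_k\eta\,dn.\]
Also $(T^*\xi,\sB\omega)_{\cV'}=\fr(T\omega,\omega)$. Expanding the square of the hypothesis, we get
\begin{equation}\label{square}
d^2+s^2+2(\lambda-C_0)n^2\le2E^2+C\|\omega\|_\cH^2+C_k\eta\,dn,
\end{equation}
with $C$ independent of $\lambda$. By (H2), $\|\omega\|_\cV\le s+C_kn$ and
\[\|k^{-1}\omega\|_\cV\le2s/\lambda+n+C_k\eta(s+n).\]
So (H3) gives $\|\omega\|_\cH\le C(s/\lambda+n)$ for small $\eta$. Insert this in \eqref{square}, and choose first $\lambda$ large and then $\eta$ small. We obtain $s+n\le CE$.
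\end{proof}

\subsection{The boundary layer correctors}
In this subsection brackets are taken in $(x,y)$, $Z=(u^0,h^0)$, and $(\Phi^0,\Psi^0)=\int_0^yZ$. The linearized layer operator is
\begin{align*}
\mathcal P_1w&=\{\Phi^0,\phi_y\}+\{\phi,u^0\}-\{\Psi^0,\psi_y\}-\{\psi,h^0\}-\nu\phi_{yyy},\\
\mathcal P_2w&=\{\Phi^0,\psi\}+\{\phi,\Psi^0\}-\kappa\psi_{yy}.
\end{align*}

\begin{lemma}\label{layer}
Let $F$ be smooth with $F_1,\p_yF_2\in\cS$, and let $a\in C^\infty[0,L]$. There is $w$ with $w_y\in\cS$, $\bar w=0$, $\overline{\phi_y}=a$ and $\mathcal Pw=F$.
\end{lemma}
\begin{proof}
\emph{Step 1: reduction.} Subtracting a function $(ay,c(x)y^2)\chi(y)$, we may assume $a=0$ and $\bar F_2=0$. Let $N=(h^0,u^0)/m$ and write $w=Zq+Nr$, so that $r=u^0\psi-h^0\phi$. The new unknown is
\[\zeta=w_y-Z_yq=Zq_y+Nr_y+N_yr.\]
As $N_y\in\cS$, this equation and $\bar q=\bar r=0$ express $(q,r)$ as a Volterra integral of $\zeta$ in $y$. Its kernel has bounded derivatives. Now
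\[
\binom{\mathcal P_1w}{\p_y\mathcal P_2w}=Aw_{xy}+Qw_x+A(v^0,g^0)w_{yy}+Bw_y-Dw_{yyy},\quad Q=\begin{pmatrix}-u^0_y&h^0_y\\-h^0_y&u^0_y\end{pmatrix},
\]
where $B$ has bounded derivatives. Since $AZ_y+QZ=0$, the terms containing $x$-derivatives of the unknowns reduce to $A\zeta_x+QNr_x$. The only such term in $\mathcal P_2w$ is $r_x$. We therefore solve
\begin{equation}\label{mod}
\binom{\mathcal P_1w-F_1}{\p_y(\mathcal P_2w-F_2)}=QN\,(\mathcal P_2w-F_2),\qquad \zeta_1=\p_y\zeta_2=0\ \text{ on }y=0,
\end{equation}
in which $r_x$ cancels. The boundary conditions give $\overline{\phi_y}=\overline{\psi_{yy}}=0$, because $\overline{h^0_y}=0$. So $\mathcal P_2w-F_2$ vanishes on the wall and solves a homogeneous ODE in $y$. Thus \eqref{mod} implies $\mathcal Pw=F$.

By \eqref{geom}, $(v^0,g^0)-\overline{\sigma_Y}\,yZ$ has bounded derivatives of all orders. The substitution $y\mapsto|\bar b(x)|y$ therefore removes the unbounded drift. After division by $\bar b^2$, \eqref{mod} takes the form
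\begin{equation}\label{zeta}
A\zeta_x-D\zeta_{yy}+\mathsf L\zeta=f,\qquad \mathsf L\zeta=B_1\zeta_y+B_0\zeta+\int_0^y\mathsf k(x,y,y')\zeta(x,y')\,dy'.
\end{equation}
Here $A$ is symmetric with bounded inverse, $f\in\cS$, all coefficients have bounded derivatives, and $\mathsf k$ and its derivatives decrease rapidly in $y$. Extend the data to $x\in\R$, keeping these properties, and fix a bounded open interval $I\supset[0,L]$.

Let $\varpi=\sum_{n\ge0}c_ny^{2n}$, where $c_n>0$ decreases so fast that $|\varpi^{(j)}|\le C_j\varpi$ and that $\varpi f$, $\varpi\mathsf k$ and their derivatives still decrease rapidly. Then $\varpi\zeta$ solves a problem of the same form. It thus suffices to solve \eqref{zeta} in $H^\infty((0,L)\times\R_+)$.

\emph{Step 2: a weak solution.} Take $T=\p_x$, $\eta=0$, $\cH=L^2$, $\cV=\{\zeta\in L^2_xH^1_y:\bar\zeta_1=0\}$, and
\[\fb(\zeta,\omega)=\iint D\zeta_y\cdot\omega_y+\zeta\cdot\omega,\qquad \fr(\zeta,\omega)=\iint A\zeta\cdot\omega.\]
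Conditions (H1) and (H2) are clear. We shall use the inequality
\begin{equation}\label{agmon}
\int_0^\rho|f|^2\,dy\le2\rho\|f\|_{L^2_y}\|f_y\|_{L^2_y}.
\end{equation}
For (H3), pair $A\zeta$ with $(1-\chi(ky/\tau))A\zeta\in\cV$, where $0<\tau\le1$. With $n=\|\zeta\|+\|k^{-1}\zeta\|_\cV$ this gives
\[\|\zeta\|^2\le C_\tau n\|kA\zeta\|_{\cV'}+C\tau n^2,\]
and (H3) follows for small $\tau$.

Let $\fB(\zeta;\omega_0)$ be the weak form of \eqref{zeta}, for test functions $\omega_0\in\cV\cap C_c^\infty(I\times[0,\infty))$. If $\varphi'=k^2$, $\omega=e^\varphi\omega_0$ and $\xi=A\omega$, then
\[\fB(e^\varphi\zeta;\omega_0)=\langle T^*\xi+k^2\xi+\sB\omega,\zeta\rangle+O(\|\zeta\|_\cV\|\omega\|),\]
with a constant independent of $k$. Lemma \ref{carleman} gives $\|\omega_0\|_\cV\le C\|\fB(\cdot\,;\omega_0)\|_{\cV'}$. By duality, \eqref{zeta} has a weak solution $\zeta\in\cV$ on $I\times\R_+$.

\emph{Step 3: regularity.} Suppose that $\p_x^i\zeta\in\cV$, locally in $x\in I$, for $i\le j$. For $\theta\in C_c^\infty(I)$, the function $\tilde\zeta=\p_x^j(\theta\zeta)$ satisfies
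\[A\tilde\zeta_x+\sB\tilde\zeta=\tilde{\mathsf L}\tilde\zeta+\tilde f,\qquad \tilde f,\tilde f_x\in\cV',\]
with $\tilde{\mathsf L}$ of the same form as $\mathsf L$. For the term $\p_x^j(\theta'A\zeta)$ in $\tilde f$ we have used \eqref{zeta} to express $(A\zeta)_x$. The equation bounds $A\tilde\zeta_x$ in $\cV'$. Differentiating it and pairing with $\tilde\zeta_x$ gives $\|\tilde\zeta_x\|_\cV\le C\|\tilde\zeta_x\|+C$. The first term on the right is absorbed by (H3) with a large constant $k$.

To justify this computation, apply it to $J_t\tilde\zeta$ with $J_t=(1+t\p_x)^{-2}$, and let $t\to0$. The commutators obey the same bounds: for each coefficient $c$, the operators $t^{-1}[J_t,c]J_t^{-1}$ and $\p_x[J_t,c]J_t^{-1}$ are bounded on $L^2$ uniformly in $t\le1$. By induction all $x$-derivatives of $\zeta$ lie in $\cV$ locally. The $y$-derivatives are then obtained from \eqref{zeta}.
\end{proof}

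\subsection{Construction of approximate solutions}
\begin{proposition}\label{approx}
There are profiles as in Theorem \ref{main}, and smooth functions $W^a$ that satisfy \eqref{expansion} and the wall conditions in \eqref{stream}, such that $\cN(W^a)=O(\delta^\infty)$ in every $H^s(\Omega)$.
\end{proposition}
\begin{proof}
Given profiles, define the inner terms
\[W_i^k=W_p^k+\sum_{j=0}^{k+1}\frac{y^j}{j!}\,\overline{\p_Y^jW_e^{k+1-j}},\]
and expand formally
\[\cN\Big(\sum\delta^kW_e^k\Big)=\sum\delta^kE^k,\qquad \cN\Big(\sum\delta^{k+1}W_i^k\Big)=\sum(\delta^{k-1}F_1^k,\delta^{k+1}F_2^k).\]
For $k\ge1$, $E^k-\cL_eW_e^k$ lies in $H^\infty$ and involves only earlier outer terms. Likewise $F^k-(\p_y\mathcal P_1,\mathcal P_2)W_i^k$ involves only earlier inner terms. Modulo $\cS$, the inner series is the Taylor series of the outer one. Hence
\begin{equation}\label{match}
F_1^k\equiv\sum_{j\le k-1}\frac{y^j}{j!}\overline{\p_Y^jE_1^{k-1-j}},\qquad F_2^k\equiv\sum_{j\le k+1}\frac{y^j}{j!}\overline{\p_Y^jE_2^{k+1-j}}\pmod\cS .
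\end{equation}

Suppose that $W_e^j,W_p^j$ $(j\le k)$ and the trace $\bar W_e^{k+1}$ have been chosen so that $E^j=F^j=0$, and so that the wall conditions hold for the inner terms, for $j\le k$. This is true for $k=0$ with $\bar W_e^1=-\bar W_p^0$, by \eqref{prandtl}.

First take $W_e^{k+1}=\bar W_e^{k+1}e^{-Y}$. Then \eqref{match} shows that $\bar E_2^{k+1}=0$. So Lemma \ref{ideal} corrects $W_e^{k+1}$, without changing its trace, to make $E^{k+1}=0$.

Next put, provisionally, $W_p^{k+1}=0$ and $\bar W_e^{k+2}=0$. By \eqref{match}, $F_1^{k+1}$ and $\p_yF_2^{k+1}$ lie in $\cS$. Apply Lemma \ref{layer} with right side $(\int_y^\infty F_1^{k+1},-F_2^{k+1})$ and $a=-\overline{\p_Y\Phi_e^{k+1}}$. With the resulting $w$, set $\bar W_e^{k+2}=w(x,\infty)$ and $W_p^{k+1}=w-w(x,\infty)$. This completes the induction.

For $\lambda_k$ increasing fast enough, take the Borel sum
\[W^a=W_e+\sum_{k\ge0}\chi(\lambda_k\delta)\,\delta^{k+1}\big[W_p^k(x,Y/\delta)+W_e^{k+1}(x,Y)\big]+(c_\delta(x)Ye^{-Y},0),\]
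where $c_\delta=O(\delta^\infty)$ restores $\overline{\Phi^a_Y}=u_b$. The terms of $\cN(W^a)$ that contain no layer profile add up to $O(\delta^\infty)$, since all $E^k$ vanish. In the other terms, expand the outer factors in powers of $Y=\delta y$. The rapid decrease of the layer factor controls the Taylor remainders. The coefficients are the differences of the two sides of \eqref{match}, and these vanish.
\end{proof}

\section{Proof of the main theorems}\label{sec3}
\subsection{The remainder terms}
From now on $\bu=(u,v)$ and $\bh=(h,g)$ are the fields of $W^a$, and $Z=(u,h)$. Let $\varrho=1+(\delta+Y)^{-1}$. A family of functions is \emph{admissible} if $|\p_x^i\p_Y^ja|\le C_{ij}\varrho^j$ for all $i,j$, uniformly in $\delta$. This class is stable under products, smooth functions and $T$. For small $\delta$,
\begin{equation}\label{back}
W^a=W_e+\delta\hat W,\quad \hat W\text{ admissible},\quad \hat W|_{Y=0}=0,\quad \bar u=u_b,\quad |m|\ge c.
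\end{equation}
For the last bound, compare $Z$ with $(u^0,h^0)$ when $Y\le\sqrt\delta$ and with $Z_e$ otherwise.

Extend $\hat W$ in $x$, and add a term $(c(x)ye^{-y},0)$ to keep $\bar u=u_b$. Then \eqref{back} holds over a neighborhood $I'$ of the closure of an open interval $I\supset[0,L]$. Outside $I$ we need only the coefficient $Z$. We replace it by $Z(\pi(x),Y)$, where $\pi:\R\to I'$ is the identity on $I$ and constant near $\pm\infty$. Over $I$,
\[\bu\cdot\nabla=uT+\tilde v\p_Y,\qquad \bh\cdot\nabla=hT+\tilde g\p_Y,\qquad (\tilde v,\tilde g)=-\delta T\hat W .\]

Let $\cL$ be the linearization of $\cN$ at $W^a$. Let $R=O(\delta^\infty)$ be an extension of $\cN(W^a)|_\Omega$. Then $W^a+w$ solves the equations \eqref{stream} in $\Omega$ if
\begin{equation}\label{rem}
\cL w=-R-\mathcal Q(w),\qquad \mathcal Q(w)=\big(\{\phi,\Delta\phi\}-\{\psi,\Delta\psi\},\{\phi,\psi\}\big).
\end{equation}

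Introduce a parameter $K$ with $1\le K\le1/\delta$. Constants are independent of $K$ until it is fixed. On $\R^2_+$ let $\cH=H^1_0\times H^1_0$ and $\cV=H^2_0\times(H^2\cap H^1_0)$, with
\[\|w\|_\cH^2=\|\nabla w\|^2+K^2\|w\|^2,\qquad \|w\|_\cV\simeq\|w\|_\cH+\delta\|\nabla^2w\| .\]
We use the second norm on all of $H^2\cap H^1_0$, where $\|\nabla^2w\|=\|\Delta w\|$. Hardy's inequality gives $\|\varrho w\|\le C\|w\|_\cH$. Hence, for admissible $a$,
\begin{equation}\label{mult}
\|aw\|_\cH\le C\|w\|_\cH,\qquad \|\Delta(aw)-a\Delta w\|\le C\delta^{-1}\|w\|_\cH .
\end{equation}

For $z=(\alpha,\beta)\in C_c^\infty(I\times\R_+)^2$ put $\fB(w;z)=-\langle\cL w,z\rangle$ and
\[|z|_0=\|\alpha\|_\cH+\|\beta\|_{\cH'},\qquad |z|_1=|z|_0+\delta\|(\Delta\alpha,\beta)\|.\]
Integrating the first equation by parts, and using $\nabla^\perp\phi\cdot\nabla=\phi_YT-(T\phi)\p_Y$, we find
\begin{equation}\label{dec}
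\fB(w;z)=\fa(Tw;z)+\eps\iint D\Delta w\cdot(\Delta\alpha,\beta)+\mathfrak l(w;z),
\end{equation}
where
\begin{align*}
\fa(w;z)&=\iint\nabla\alpha\cdot(u\nabla\phi-\phi\nabla u-h\nabla\psi+\psi\nabla h)-\beta(u\psi-h\phi),\\
\mathfrak l(w;z)&=\iint\nabla^\perp\alpha\cdot\big(u[T,\nabla^\perp]\phi+\phi_YT\bu+\tilde v\nabla^\perp\phi_Y\big)-\beta\tilde v\psi_Y\\
&\quad-\iint\nabla^\perp\alpha\cdot\big(h[T,\nabla^\perp]\psi+\psi_YT\bh+\tilde g\nabla^\perp\psi_Y\big)+\iint\beta\tilde g\phi_Y .
\end{align*}
The fields $T\bu,T\bh$ are bounded, and $(\tilde v,\tilde g)/\delta$ is admissible and vanishes on the wall. Therefore
\begin{equation}\label{bounds}
|\fa(w;z)|\le C\|w\|_\cH|z|_0,\qquad |\mathfrak l(w;z)|\le C\|w\|_\cV|z|_0 .
\end{equation}

\subsection{Linear stability estimates}
We first symmetrize $\fa$ in a way that respects the viscous term and the wall conditions.

\begin{lemma}\label{matrices}
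There are admissible $M$, $N$, $m'$ with $|m'|\ge c$, and a constant symmetric matrix $\Sigma$ with $\Sigma^2=\mathrm{Id}$, having the following properties. The matrix $DM$ is symmetric and uniformly positive. The matrix $P$ with columns $Z,N$ has determinant $1$, and $(P\Sigma)_{12}=0$ on the wall. Finally,
\[\Gamma:=P^{\top}AMP=\diag(m,m')\Sigma\quad\text{is symmetric.}\]
\end{lemma}
\begin{proof}
We take $M=\theta\,(\mathrm{Id}+\nu\frac{t-u}mD^{-1}A)$ with functions $\theta\ge c>0$ and $t$. Then $DM$ and $AM$ are symmetric. Let $\ell$ be the first row of $M$. Since $AZ=(m,0)$, we have $\ell\cdot Z=\theta t$ and $AMZ=m\ell$.

Where $t=u$, the matrix $DM/\theta$ equals $D$. Where $t=0$ and $m<0$, its first entry is $-\nu h^2/m>0$ and its determinant is $-\nu\kappa h^2/m>0$. So it is uniformly positive also for small $t$ when $m<0$.

Suppose $u_b>0$. Let $t$ be a smooth function of $u$ with $t=u$ for $u\ge\tau$ and $\tau/2\le t\le\tau$ otherwise, where $\tau<u_b$ is small. If $m>0$ we choose $\tau<\inf u$. Take $\theta=1/t$ and $N=(-\ell_2,\ell_1)$. Then $\det P=1$ and $\Gamma=\diag(m,\det M)$, and we set $\Sigma=\mathrm{Id}$. On the wall $t=u$, so $N_1=0$ there.

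Suppose $u_b=0$. Then $m<0$. Take $t=0$ and $\theta=|m/h|$, so that $\ell=\pm(-h,u)$. For $N=(-1/h,0)$ we have $Z\cdot AMZ=0$ and $N\cdot AMZ=\pm m$. Add a multiple of $Z$ to $N$ to make $N\cdot AMN=0$. The claims hold with $m'=m$ and $\Sigma=\pm\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)$, because $(P\Sigma)_{12}=\pm u$.
\end{proof}

Define the symmetric forms
\begin{align*}
\fr(w,\omega)&=\iint\sum_i\p_i(P^{-1}w)\cdot\Gamma\p_i(P^{-1}\omega)+K^2P^{-1}w\cdot\Gamma P^{-1}\omega,\\
\fb(w,\omega)&=(w,\omega)_\cH+\eps\iint\Delta w\cdot DM\Delta\omega .
\end{align*}
We take $\fb$ as the inner product of $\cV$.

\begin{lemma}\label{symm}
To each $z$ there corresponds $\omega\in\cV\cap H^\infty$ with $\alpha=(\Sigma P^{-1}\omega)_1$, $\|\omega\|_\cH\simeq|z|_0$, $\|\omega\|_\cV\simeq|z|_1$, and
\begin{gather}
\fr(w,\omega)=\fa(w;z)+K^2\iint m\alpha\,(P^{-1}w)_1\qquad(w\in\cH),\label{rid}\\
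\|(\Delta\alpha,\beta)-M\Delta\omega\|\le C\delta^{-1}\|\omega\|_\cH.\label{vid}
\end{gather}
In particular $\sR\omega\in C_c^\infty(I\times\R_+)$.
\end{lemma}
\begin{proof}
Write $w=Zq+Nr$. Let $n=uN_1-hN_2$ and $\mathbf c=u\nabla N_1-N_1\nabla u-h\nabla N_2+N_2\nabla h$, so that $|\mathbf c|\le C\varrho$. Then
\[\fa(w;z)=\iint m\nabla\alpha\cdot\nabla q-\tilde\beta r,\qquad \tilde\beta=\beta+\nabla\cdot(n\nabla\alpha)-\mathbf c\cdot\nabla\alpha .\]
Let $\gamma\in H^1_0$ solve $\nabla\cdot(m'\nabla\gamma)-K^2m'\gamma=\tilde\beta$, and put $\omega=P\Sigma(\alpha,\gamma)$. This gives \eqref{rid}. We have $\omega\in\cV$ because $(P\Sigma)_{12}=0$ on the wall. Moreover $\|\gamma\|_\cH\simeq\|\tilde\beta\|_{\cH'}$, and $\|\tilde\beta-\beta\|_{\cH'}\le C\|\alpha\|_\cH$ by Hardy's inequality. Hence $\|\omega\|_\cH\simeq|z|_0$.

Up to errors of size $\delta^{-1}\|\omega\|_\cH$ in $L^2$, by \eqref{mult} and $K\delta\le1$,
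\[P^\top A(\Delta\alpha,\beta)=(m\Delta\alpha,n\Delta\alpha+\beta)\approx(m\Delta\alpha,m'\Delta\gamma)\approx\Gamma P^{-1}\Delta\omega=P^\top AM\Delta\omega.\]
This is \eqref{vid}, which also gives $\|\omega\|_\cV\simeq|z|_1$.
\end{proof}

\begin{lemma}\label{hyp}
Conditions {\rm(H1)--(H3)} hold with $\eta=1/K$. For constant $k$, {\rm(H3)} requires no smallness of $\eta$.
\end{lemma}
\begin{proof}
The field $T$ is tangent to the wall, its flow preserves $\cV$, and $TP^{-1}$, $T\Gamma$, $TM$ are admissible. Integration by parts gives $|\fr(Tw,w)|\le C\|w\|_\cH^2$ and $|\fb(Tw,w)|\le C\|w\|^2_\cV$ for smooth $w$. This proves (H1). In (H2), a derivative falling on $a$ gains a factor $1/K$ or $\delta\le1/K$.

For (H3), let $\hat w=P\diag(\sgn m,\sgn m')\Sigma P^{-1}w$. Then $\fr(\hat w,w)\ge c\|w\|_\cH^2$. With $\chi_1=\chi(kY/(\tau\delta))$ and $0<\tau\le1$, we have $(1-\chi_1)\hat w\in\cV$. If $\delta$ is small depending on the derivatives of $k$, then
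\[|\nabla\chi_1|\le C/Y,\qquad \delta k^{-1}|\nabla\chi_1|\le C_\tau,\qquad \delta k^{-1}|\nabla^2\chi_1|\le C_\tau/Y.\]
Put $n=\|w\|_\cH+\|k^{-1}w\|_\cV$. Hardy's inequality and \eqref{agmon} give
\[\|\chi_1\hat w\|_\cH^2\le C\iint_{Y<\tau\delta/k}|\nabla w|^2\le C\tau n^2,\qquad \|k^{-1}(1-\chi_1)\hat w\|_\cV\le C_\tau n.\]
Hence $\|w\|^2_\cH\le C_\tau n\|k\sR w\|_{\cV'}+C\tau^{1/2}n^2$, and we fix $\tau$ small.
\end{proof}

\begin{lemma}\label{kato}
Fix $K$. If $w_0\in H^4\cap H^1_0$, then $w=(1-\chi(Y/\delta))w_0$ lies in $\cV$, and
\[\|w\|_\cV\le C\|w_0\|_{H^4},\qquad |\fB(w;z)+\langle\cL_ew_0,z\rangle|\le C\delta^{1/2}\|w_0\|_{H^4}|z|_1 .\]
\end{lemma}
\begin{proof}
The function $w_1=w_0-w$ is supported in $Y\le\delta$. Since $\bar w_0=0$ and $|\sigma|\le CY$,
\[\|w_1\|_\cV+\|Tw_1\|_\cH\le C\delta^{1/2}\|w_0\|_{H^4}.\]
So \eqref{dec} and \eqref{bounds} control $\fB(w_1;z)$. The viscous part of $\fB(w_0;z)$ is at most $C\delta\|w_0\|_{H^2}|z|_1$.

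The remaining part of $(\cL-\cL_e)w_0$ is linear in $\delta\hat W$. Its first component is the curl of a field $\mathbf f$, and its second component $f_2$ vanishes on the wall. By \eqref{back},
\[|\mathbf f|+|f_2|+|\nabla f_2|\le C\delta\varrho\,\big(|\nabla w_0|+|\nabla^2w_0|+\varrho|\p_xw_0|\big).\]
The right side has $L^2$ norm at most $C\delta^{1/2}\|w_0\|_{H^4}$, because $\p_xw_0$ vanishes on the wall and $\|\delta\varrho\|_{L^2(0,1)}\le C\delta^{1/2}$.
\end{proof}

\begin{proposition}\label{adjoint}
Let $\cF(z)=\|\fB(\cdot\,;z)\|_{\cV'}$. For a suitable fixed $K$ and all small $\delta$,
\[|z|_1\le C\cF(z)\qquad\text{for all }z\in C_c^\infty(I\times\R_+)^2.\]
\end{proposition}
\begin{proof}
\emph{Step 1: the weighted estimate.} Let $k$ be as in Lemma \ref{carleman}, and let $\varphi'=k^2$ on $I$. Given $z_0$, put $z=e^\varphi z_0$. Let $\omega$ correspond to $z$, and let $\xi=\sR\omega$. We expand $\fB(e^\varphi w;e^{-\varphi}z)$ by \eqref{dec}.

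In the viscous term and in $\mathfrak l$, the terms in which a derivative falls on the weight are at most $C_kK^{-1}\|w\|_\cV|z|_1$. With $\tilde w=Tw+k^2w$, one integration by parts turns the principal term into
\[\fa(e^\varphi\tilde w;e^{-\varphi}z)=\fa(\tilde w;z)+2\iint k^2\alpha_x(u\tilde\phi-h\tilde\psi)+O(C_k\|\alpha\|\|w\|_\cH).\]
Now $\alpha_xT\phi=\phi_xT\alpha+\sigma\{\phi,\alpha\}$, and likewise for $\psi$. Moreover $\nabla(\sigma Z)$ is bounded. Integrating the brackets by parts, we bound the middle term by $C_k(\|\alpha\|+\|T\alpha\|)\|w\|_\cH$. Together with \eqref{bounds}, \eqref{rid} and \eqref{vid}, this gives
\[\|T^*\xi+k^2\xi+\sB\omega\|_{\cV'}\le C\|\omega\|_\cH+C_k\big(\cF(z_0)+K^{-1}\|\omega\|_\cV+K^2\|\alpha\|+\|T\alpha\|\big).\]
The first constant is independent of $k$ and $K$, so we may take $C_0\ge C$ before choosing $k$. Apply Lemma \ref{carleman}, and fix $K$ large enough to absorb $K^{-1}\|\omega\|_\cV$. The weight is now a fixed smooth function, and we remove it. For every $z$,
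\begin{equation}\label{s1}
|z|_1\le C\big(\cF(z)+\|\alpha\|+\|T\alpha\|\big).
\end{equation}

\emph{Step 2: the term $\|T\alpha\|$.} Let $\omega,\xi$ correspond to $z$, and put $\mathcal E=\cF(z)+|z|_1$. The same identities without weight give $\|T^*\xi\|_{\cV'}\le C\mathcal E$. For $0<t\le1$ let $\omega_t=\cG_t\omega-\omega$. By (H1) and polarization,
\[\fr(w,\omega_t)=-\int_0^t\langle T^*\xi,\cG_{-s}w\rangle\,ds+O(t\|w\|_\cH\|\omega\|_\cH).\]
Thus $\|\sR\omega_t\|_{\cV'}\le Ct\mathcal E$, while $\|\omega_t\|_\cV\le C\mathcal E$. Condition (H3) with $k=t^{-1/2}$ gives $\|\omega_t\|_\cH\le Ct^{1/2}\mathcal E$. Since $\alpha=(\Sigma P^{-1}\omega)_1$, the same bound holds for $\cG_t\alpha-\alpha$. From the identity
\[tT\alpha=\cG_t\alpha-\alpha-\int_0^tT(\cG_s\alpha-\alpha)\,ds\]
we get $\|T\alpha\|\le Ct^{-1}\|\alpha\|+Ct^{1/2}\mathcal E$. For small $t$, \eqref{s1} becomes
\begin{equation}\label{s2}
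|z|_1\le C\big(\cF(z)+\|\alpha\|\big).
\end{equation}

\emph{Step 3: the term $\|\alpha\|$.} Let $f_1$ be the mollification of $\alpha$ at scale $t$. Then $\|\alpha-f_1\|\le Ct|z|_1$ and $\|f_1\|_{H^4}\le C_t\|\alpha\|$. Solve $\cL_ew_0=(f_1,0)$ over $I$ by Lemma \ref{ideal}. Lemma \ref{kato} gives
\[|\langle f_1,\alpha\rangle|\le C_t\|\alpha\|\big(\cF(z)+\delta^{1/2}|z|_1\big).\]
Consequently
\begin{equation}\label{s3}
\|\alpha\|\le Ct|z|_1+C_t\big(\cF(z)+\delta^{1/2}|z|_1\big).
\end{equation}
Insert this in \eqref{s2}, and choose first $t$ and then $\delta$ small.
\end{proof}

For $f\in H^{-2}\times L^2$ we have $|\langle f,z\rangle|\le C\delta^{-1}\|f\|_{H^{-2}\times L^2}|z|_1$. So the map $\fB(\cdot\,;z)\mapsto-\langle f,z\rangle$ is a bounded functional on a subspace of $\cV'$. Extend it by zero on the orthogonal complement. This defines a linear operator $\mathsf G$ with values in $\cV$ such that
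\begin{equation}\label{inverse}
\cL\mathsf Gf=f\ \text{ in }I\times\R_+,\qquad \|\mathsf Gf\|_\cV\le C\delta^{-1}\|f\|_{H^{-2}\times L^2}.
\end{equation}

\subsection{Prescribed side data}
In this subsection we assume the hypotheses of Theorem \ref{side}. Then $u\ge c$ and $m\ge c$, and $\sigma\to0$ as $Y\to\infty$. Let $(0,L')\subset I$ and $\Omega'=(0,L')\times\R_+$, and set
\[\cV(\Omega')=\{\phi\in H^2_0,\ \psi\in H^2:\ \psi=0\text{ on }\{xY=0\},\ \psi_x=0\text{ on }\{x=L'\}\}.\]
Norms are as before, but taken on $\Omega'$ and with $K=1$. In particular $\beta$ is measured in $H^{-1}(\Omega')$. Formula \eqref{dec} defines $\fB$ for $z\in H^2_0\times L^2$.

\begin{lemma}\label{coercive}
There is an isomorphism $w\mapsto z(w)=(\alpha,\beta)$ from $\cV(\Omega')$ onto $H^2_0\times L^2$ such that, uniformly in $L'$ and small $\delta$,
\[|z(w)|_1\le C\|w\|_\cV,\qquad \fB(w;z(w))\ge c\|w\|_\cV^2-C\|\alpha\|^2 .\]
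\end{lemma}
\begin{proof}
Let $\sigma_1=\sigma\chi(Y/Y_1)$, with $Y_1$ so large that $|\sigma-\sigma_1|\le1$. Solve $s_Y=\sigma_1s_x$ with $s(x,0)=x$. Then $s$ and its derivatives are bounded over $I$, and $Ts\ge s_x\ge c$. Put $\mu=e^{-\lambda s}$, $q=\phi/u$ and $r=\psi-hq$. The function $r$ has the same boundary conditions as $\psi$. Define
\[\alpha=\mu q,\qquad u\beta=\nabla\cdot(\mu\nabla r+h\nabla\alpha)+\nabla h\cdot\nabla\alpha .\]
The mixed problem for $r$ is uniquely solvable in $H^2$, by reflection across the sides. So this map is an isomorphism. The bound on $|z|_1$ follows from \eqref{mult}.

Let $n_1^2=\iint\mu(|\nabla q|^2+|\nabla r|^2)$ and $n_2^2=\eps\iint\mu|\nabla^2w|^2$. Write $\mathcal O$ for terms bounded by
\[C(n_1^2+n_1n_2)+C_\lambda(\|q\|+\delta\|w\|_\cV)\|w\|_\cV,\]
with $C$ independent of $\lambda$. We have $\|\mu^{1/2}\varrho q\|\le Cn_1+C_\lambda\|q\|$ and
\[|u(\Delta\alpha,\beta)-\mu\Delta w|\le C\mu(\varrho|\nabla q|+\varrho^2|q|)+C_\lambda(|\nabla q|+|\nabla r|+\varrho|q|).\]
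On each side of $\Omega'$, each component of $w$ has zero tangential or zero normal derivative. Integration by parts therefore gives $\eps\iint\mu|\Delta w|^2=n_2^2+\mathcal O$. Thus the viscous term in \eqref{dec} is at least $cn_2^2+\mathcal O$, and $\mathfrak l=\mathcal O$.

Next, with admissible $a_1,a_2$,
\[\fa(Tw;z)=\iint m\nabla(\mu q)\cdot\nabla(Tq+a_1q)-\nabla\cdot(\mu\nabla r)(Tr+a_2q).\]
Integrate by parts, noting that $|\nabla\cdot(m\nabla\mu)|\le C_\lambda$ because $s_Y=O(Y)$. We get
\begin{align*}
\fa(Tw;z)={}&\lambda\iint\mu\Big(\tfrac12Ts\,(m|\nabla q|^2+|\nabla r|^2)+m\,Tq\,\nabla s\cdot\nabla q\Big)\\
&+\tfrac12\int_{x=0}\mu r_x^2+\tfrac12\int_{x=L'}\mu r_Y^2+\mathcal O .
\end{align*}
Here $Tq\,\nabla s\cdot\nabla q=s_x(q_x+\sigma q_Y)(q_x+\sigma_1q_Y)\ge-\frac14s_xq_Y^2$. Hence
\[\fB(w;z(w))\ge c\lambda n_1^2+cn_2^2+\mathcal O.\]
Fix $\lambda$ large, use $\|w\|\le L'\|w_x\|$, and take $\delta$ small.
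\end{proof}

\emph{The short plate.} For small $L'$, the inequality $\|\alpha\|\le L'\|\alpha_x\|$ absorbs the negative term. Apply the Lax--Milgram theorem to $\fB(w;z(w'))$. It shows that $\cL:\cV(\Omega')\to H^{-2}\times L^2$ is invertible, with the bound \eqref{inverse}.

\emph{Arbitrary length.} Take $L<L''<L'$ and $z\in C_c^\infty((0,L'')\times\R_+)^2$. Let $\cF(z)$ now denote the norm of $\fB(\cdot\,;z)$ on $\cV(\Omega')$. Writing $z=z(w)$, Lemma \ref{coercive} gives \eqref{s2}.

To recover \eqref{s3}, let $f_1$ be the mollification of $\alpha\mathbf 1_{x>3t}$ at scale $t$. Since $\alpha=0$ on $x=0$, we still have $\|\alpha-f_1\|\le Ct|z|_1$. Take $w_0$ from the last part of Lemma \ref{ideal}, with $J=(0,L'')$ and $w_0=0$ near $x=L'$. Put $\theta=1-\chi(x/t)$. Over $J$,
\[\cL_e(\theta w_0)=(f_1,0)+[\cL_e,\theta]w_0,\]
and the commutator has norm at most $C_t\tau\|\alpha\|$ in $L^2\times H^1_0(\Omega')$. Choose $\tau$ with $C_t\tau\le t$. Lemma \ref{kato} applies to $\theta w_0$ with the present norms, because this function vanishes near both sides of $\Omega'$. We obtain \eqref{s3}, and so $|z|_1\le C\cF(z)$. Duality now gives \eqref{inverse} on $(0,L'')\times\R_+$, with $\mathsf G$ taking values in $\cV(\Omega')$.

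\subsection{Proof of Theorems \ref{main} and \ref{side}}
In each of the three settings we solve \eqref{rem} in the form $w=-\mathsf G(R+\mathcal Q(w))$. The first component of $\mathcal Q$ is the curl of the divergence of a quadratic expression in $\nabla w$. Also $\|\nabla w\|_{L^4}^2\le C\delta^{-1}\|w\|_\cV^2$. Therefore
\[\|\mathsf G(\mathcal Q(w)-\mathcal Q(w'))\|_\cV\le C\delta^{-2}(\|w\|_\cV+\|w'\|_\cV)\|w-w'\|_\cV .\]
The map is thus a contraction of the ball $\|w\|_\cV\le c\delta^2$, and its fixed point is $O(\delta^\infty)$ in $H^2$. On the short plate $\mathsf G$ is a two-sided inverse, which gives the uniqueness in Theorem \ref{side}(b).

Now view \eqref{rem} as a clamped biharmonic problem for $\phi$ and a Poisson problem for $\psi$. The nonviscous terms are built from products of $\nabla w$ with $\nabla w$ or $\nabla W^a$, and these products lie in $H^{1/3}$. Elliptic regularity, local in $x$, gives $w\in H^{7/3}\subset W^{1,\infty}$. Since $H^{4/3}$ is an algebra, each further step gains one derivative. Every step costs a fixed power of $\delta$. In the setting of Theorem \ref{main}, $[0,L]$ lies inside $I$, so $w=O(\delta^\infty)$ in every $H^s(\Omega)$. With Proposition \ref{approx} this proves \eqref{expansion}.

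For Theorem \ref{side} we need the $H^{7/3}$ bound up to the sides and corners. For $\psi$ it follows by reflection. For $\phi$, recall that $\Delta^2:H^3\cap H^2_0\to H^{-1}$ is an isomorphism on convex polygons \cite[\S7.3]{Gr}. Interpolating with $\Delta^2:H^2_0\to H^{-2}$ and localizing gives the bound. The side conditions are built into $\cV(\Omega')$. \qed

\appendix
\section{An Alfv\'enic flow that is not a limit}\label{apA}
We prove Theorem \ref{counter}. Let $S=[x_1,x_2]\times\{1\}\subset\Omega$, and put $s=Y-1$. Take $\omega\in C_c^\infty(\Omega)$ equal to $sx+s^2x^2/2+s^4x^2/24$ near $S$. For small $\mu>0$ let $\Theta_0=Y+\mu\omega$ and $\bu_e=\bh_e=\nabla^\perp\Theta_0$. This is an outer flow with constant pressure, and $S$ lies on a streamline.

Suppose that solutions of \eqref{mhd} converge to it in $C^3_{\rm loc}$. Put $\Theta=(\Phi+\Psi)/2$ and $\vartheta=(\Phi-\Psi)/\eps$. Then \eqref{stream} becomes
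\[\{\Theta,\vartheta\}=-\kappa\Delta\Psi,\qquad \{\Theta,\Delta\vartheta\}+\{\vartheta,\Delta\Theta\}=\nu\Delta^2\Phi .\]
Near $S$ write $\vartheta=f_\eps(\Theta)+\vartheta_1$, where $\vartheta_1$ solves the first equation and vanishes on $x=x_1$. Then $\vartheta_1$ converges in $C^2$ to a function of size $O(\mu)$. Apply $\Delta$ to the equation for $\vartheta_1$ and substitute in the second equation. This gives
\begin{gather*}
2f_\eps'(\Theta)\{\Theta,\Delta\Theta\}+f_\eps''(\Theta)\{\Theta,|\nabla\Theta|^2\}=E,\\
E=\nu\Delta^2\Phi+\kappa\Delta^2\Psi+2\{\Delta\Theta,\vartheta_1\}+2\sum_i\{\p_i\Theta,\p_i\vartheta_1\}.
\end{gather*}
So $\{\Theta,\Delta\Theta\}$, $\{\Theta,|\nabla\Theta|^2\}$ and $E$ are linearly dependent on every streamline of $\Theta$ near $S$. They converge uniformly, so their limits are linearly dependent on $S$. Up to $O(\mu^2)$, these limits on $S$ are
\[\mu\Delta\omega_x=2\mu x,\qquad 2\mu\omega_{xY}=2\mu,\qquad \mu(\nu+\kappa)\Delta^2\omega=\mu(\nu+\kappa)(4+x^2).\]
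They are linearly independent for small $\mu$, a contradiction. \qed

\section{Existence of leading-order boundary layers}\label{apB}
\begin{proposition}
Let an outer flow satisfy the first inequality in \eqref{NA}. Let $Z_0=(u_0,h_0)(y)$ satisfy $Z_0-\bar Z_e(0)\in\cS$, $u_0(0)=u_b$, $h_0'(0)=0$ and $u_0^2\ne h_0^2$ everywhere. For each $\tau>0$ there is a boundary layer on some interval $[0,l]$ that satisfies \eqref{NA} and $\sup|(u^0,h^0)-Z_0|<\tau$.
\end{proposition}
\begin{proof}
Write $Z=(u,h)$ for the unknown $(u^0,h^0)$, and let $b=u+h$. In the von Mises variable $\vartheta=\int_0^y|b|$, system \eqref{prandtl} becomes
\begin{equation}\label{vm}
b^{-2}A(Z)Z_x-DZ_{\vartheta\vartheta}=b^{-1}b_\vartheta\big(DZ_\vartheta-\kappa h_\vartheta(1,1)\big)+b^{-2}A(\bar Z_e)\bar Z_e' .
\end{equation}
Conversely, let $Z$ solve \eqref{vm} and the wall conditions. Then $d=\{\Phi^0,\Psi^0\}-\kappa h_y$ satisfies $d_y=\sgn(b)\,b_\vartheta d$ and $\bar d=0$. So $d=0$, and \eqref{prandtl} holds.

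Regard $Z_0$ as a function of its own variable $\vartheta$, and let $A_0(\vartheta)$ be the matrix $b^{-2}A$ at $Z_0$. Let $\sB=1-D\p_\vartheta^2$. Let $\mathbb E$ be the space of $\zeta\in H^1_xL^2_\vartheta\cap L^2_xH^2_\vartheta$ on $\R^2_+$ with $\zeta_1=\p_\vartheta\zeta_2=0$ on the wall.

We claim that $A_0\p_x+\sB:\mathbb E\to L^2$ is invertible. At each Fourier frequency $p$, the Lax--Milgram theorem solves $(ipA_0+\sB)\zeta=f$, with $\|\zeta\|_{H^1}^2\le C\|f\|\|\zeta\|$. Test the equation with $(1-\chi(|p|^{1/2}\vartheta))A_0\zeta$ and use \eqref{agmon}. This gives
\[|p|\|\zeta\|^2\le C\big(\|f\|\|\zeta\|+\|\zeta\|_{H^1}^2+|p|^{1/2}\|\zeta\|\|\zeta\|_{H^1}\big).\]
Hence $|p|\|\zeta\|+\|\zeta\|_{H^2}\le C\|f\|$, which proves the claim.

Extend $\bar Z_e$ to $x<0$ and put $Z^\flat=Z_0+(1-\chi(\vartheta))(\bar Z_e(x)-\bar Z_e(0))$. Its residual in \eqref{vm} decreases rapidly. Choose $\varpi$ as in Lemma \ref{layer}, adapted to this residual, and set $Z=Z^\flat+\zeta/\varpi$. Then \eqref{vm} reads $A_0\zeta_x+\sB\zeta=F(\zeta)$. For small $x$ and $\zeta$,
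\[|F(\zeta)|\le F_0(\vartheta)+C(|\zeta|+|\zeta_\vartheta|+|\zeta_\vartheta|^2)+C(|x|+|\zeta|)|\zeta_x|,\qquad F_0\in L^2,\]
and $F$ obeys the corresponding Lipschitz bounds. We have $\mathbb E\subset L^\infty_xH^1_\vartheta$, and $\zeta_\vartheta\in L^4$ for $\zeta\in\mathbb E$. So for small $l$ the map
\[\zeta\mapsto(A_0\p_x+\sB)^{-1}\big(\chi(x/2l)F(\zeta)\big)\]
is a contraction of a small ball in $\mathbb E$. Its fixed point is $O(l^{1/2})$.

Translating the coefficients of $\chi(x/2l)F$ in $x$ changes this map smoothly and translates its fixed point. By the implicit function theorem, all $x$-derivatives of $\zeta$ lie in $\mathbb E$; this is the parameter trick of \cite{An}. The equation then gives $\zeta\in H^\infty$. Hence $Z-\bar Z_e\in\cS$ on $[0,l]$, and $Z\to Z_0$ uniformly as $l\to0$.
\end{proof}

\end{document}
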